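# A short proof of the Dales–de Jeu theorem on lattice homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dales and de Jeu proved that convolution-like positive bilinear maps on a closed subsemigroup of a locally compact group induce lattice homomorphisms into spaces of regular operators. We derive their theorem from a single inequality, in half a page. The proof uses neither the ambient group nor any lattice structure or norm on the space of operators. As a result, the theorem holds on every right cancellative locally compact semigroup, and without Dedekind completeness. Right cancellation is necessary.

## 1. The theorem

Let $S$ be a non-empty locally compact Hausdorff semigroup with jointly continuous multiplication. Let $\mathcal M(S)=C_c(S,\mathbb R)^\sim$ be the vector lattice of real Radon measures on $S$. Let $X,Y,Z$ be vector sublattices of $\mathcal M(S)$, each a Banach lattice in its own norm.

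Let $\star:X\times Y\to Z$ be a bilinear map with $X^+\star Y^+\subseteq Z^+$, and put $\pi_x(y)=x\star y$. Then $\pi$ is a positive linear map from $X$ into $\mathrm L_{\mathrm r}(Y,Z)$, the ordered vector space of regular operators (differences of positive operators). Consider the following conditions.

1. $\operatorname{supp}(x\star y)\subseteq\operatorname{supp}x\cdot\operatorname{supp}y$ for all compactly supported $x\in X^+$ and $y\in Y^+$.
2. The compactly supported $u\in X$ with $\operatorname{supp}u^+\cap\operatorname{supp}u^-=\emptyset$ are dense in $X$.
3. The compactly supported elements of $Y^+$ are dense in $Y^+$.
4. $\chi_Ay\in Y$ whenever $y\in Y^+$ has compact support and $A$ is a Borel subset of $\operatorname{supp}y$.

**Theorem A** (Dales and de Jeu [4, Theorem 10.3]). *Suppose that $S$ is a closed subsemigroup of a locally compact group, that $Z$ is Dedekind complete, and that (1)–(4) hold. Then $\pi:X\to\mathrm L_{\mathrm r}(Y,Z)$ is a lattice homomorphism.*

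### Previous work

Arendt [2, Proposition 3.3] had obtained this conclusion for the measure algebra $M(G)$ of a locally compact group acting on $L^p(G)$, when $p=1$, or when $1<p<\infty$ and $G$ is amenable. Kok had obtained it for $L^1(G)$ acting on $L^p(G)$; see [4, Section 11]. Theorem A covers these cases, and it answers Problems 6 and 7 of Wickstead [6]. The corresponding statement for left regular representations of arbitrary Banach lattice algebras is false. Indeed, Muñoz-Lahoz [5] has shown that some unital ones have no faithful lattice algebra representation at all.

The only proof of Theorem A that I know of is the original one. It has two stages.

- For a group $G$, it cuts $y$ into pieces supported in translates of a small neighbourhood of the identity, and computes the operator modulus $|\pi_x|$ on each piece.
- That argument breaks down in a subsemigroup $S$, where translates of open sets need not be open. Section 6 of [4] therefore constructs a lattice embedding $\mathcal M(S)\to\mathcal M(G)$ that respects supports and multiplication by Borel functions. All the data are then transported to $G$.

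### What is new

We give a direct proof, in one stage, of the following stronger statement.

**Theorem B.** *Suppose that $S$ is right cancellative, that is, $as=bs$ implies $a=b$. Suppose that (1)–(4) hold. Then, for all $x_1,x_2\in X$, the infimum $\pi_{x_1}\wedge\pi_{x_2}$ exists in $\mathrm L_{\mathrm r}(Y,Z)$ and equals $\pi_{x_1\wedge x_2}$.*

A closed subsemigroup of a locally compact group is locally compact and right cancellative, so Theorem B contains Theorem A.

The idea of cutting $y$ into small pieces is due to Dales and de Jeu, and we keep it. Two changes remove the machinery around it. First, the small sets are chosen point by point, so nothing has to be translated. Second, we do not compute a modulus. We estimate an arbitrary common lower bound of $\pi_{x^+}$ and $\pi_{x^-}$, by an inequality that already includes the approximation error from (2).

## 2. The proof

No result of [4] is used. Apart from elementary topology, we need only the following standard definitions and facts.

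**Supports.** The support of $\varphi\in\mathcal M(S)$ is the complement of the largest open set on which $\varphi$ vanishes [3, Chapter III, §2]. So a measure with empty support is zero. If $0\le\varphi\le\psi$, then $\operatorname{supp}\varphi\subseteq\operatorname{supp}\psi$, because $|\varphi(f)|\le\psi(|f|)$. Also $\operatorname{supp}\varphi^\pm\subseteq\operatorname{supp}\varphi$, because $\varphi^\pm(f)=\sup\{\pm\varphi(g):0\le g\le f\}$ for $f\ge0$.

**Restrictions.** A compactly supported $y\ge0$ is a finite regular Borel measure carried by its support, and $\chi_Ay$ is the measure $f\mapsto\int_Af\,dy$. It is positive, additive in $A$, and supported in $\overline A$.

**Continuity.** A positive operator $T$ between Banach lattices is continuous [1, Theorem 4.3]. Otherwise there would be $e_n\ge0$ with $\|e_n\|\le2^{-n}$ and $\|Te_n\|\ge n$, and then $\|T\sum_ke_k\|\ge n$ for every $n$. Hence regular operators are continuous too.

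**Proof of Theorem B.** Put $x=x_1-x_2$. Subtracting $\pi_{x_1\wedge x_2}$ turns the assertion into $\pi_{x^+}\wedge\pi_{x^-}=0$. Both operators are positive. So we take a regular operator $D$ with $D\le\pi_{x^+}$ and $D\le\pi_{x^-}$, and we must show that $D\le0$.

Let $u$ be as in (2), so that the sets $K_\pm=\operatorname{supp}u^\pm$ are compact and disjoint. We claim that

$$
Dy\le|x-u|\star y\qquad\text{for every compactly supported }y\in Y^+. \tag{$*$}
$$

This suffices. The positive operator $v\mapsto v\star y$ is continuous, so letting $u\to x$ gives $Dy\le0$. Then $D\le0$ by (3) and the continuity of $D$.

Call a compact set $V\subseteq S$ *small* if $K_+V\cap K_-V=\emptyset$. Suppose first that $y$ is supported in a small set $V$, and put $z=(Dy-|x-u|\star y)^+$. Since $Dy\le x^\pm\star y$ and $x^\pm-|x-u|\le u^\pm$, we have

$$
0\le z\le u^+\star y\qquad\text{and}\qquad 0\le z\le u^-\star y .
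$$

By (1), $\operatorname{supp}z\subseteq K_+V\cap K_-V=\emptyset$. Thus $z=0$, which is $(*)$.

Every $s\in S$ has a small neighbourhood. Indeed, by right cancellation, the open set

$$
\{(a,b,t,t')\in S^4: at\ne bt'\}
$$

contains $K_+\times K_-\times\{(s,s)\}$. Since $K_+\times K_-$ is compact, the tube lemma shows that it contains $K_+\times K_-\times V\times V$ for some neighbourhood $V$ of $s$, which we may take compact.

Given any compactly supported $y\in Y^+$, we can therefore cover $\operatorname{supp}y$ by small sets $V_1,\dots,V_n$. Put $A_i=(\operatorname{supp}y\cap V_i)\setminus\bigcup_{j<i}V_j$. Then $y=\sum_i\chi_{A_i}y$. The $i$th summand lies in $Y^+$ by (4) and is supported in $V_i$, so it satisfies $(*)$. Adding these $n$ inequalities gives $(*)$ for $y$. ∎

## 3. Comparison with the original proof

Both proofs use the automatic continuity of positive operators, the two density hypotheses, and a finite partition of $\operatorname{supp}y$. The remaining steps compare as follows.

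| Task | In [4] | Here |
|---|---|---|
| Approximating $x$ | The Riesz–Kantorovich theorem, the regular norm, and continuity of the modulus in the Banach lattice $\mathrm L_{\mathrm r}(Y,Z)$ | Let $u\to x$ in $(*)$ |
| Treating one small piece | Disjoint supports imply lattice disjointness (Lemma 5.3), the modulus is additive on disjoint sums, and two opposite inequalities are proved | The measure $z$ has empty support |
| Finding small sets | A separation lemma for groups (Lemma 10.1), followed by translation | The tube lemma |
| Passing from groups to semigroups | A Tietze-type extension theorem (Proposition 6.1), interval preservation (Corollary 6.2), duality for order adjoints (Section 2), the embedding theorem (Theorem 6.3), and transport of structure | Not needed |

The step that we kept, cutting $y$, is essential, since the theorem is false without (4). For example, take $S=\mathbb Z/2\mathbb Z$, $X=Z=\mathcal M(S)$ and $Y=\mathbb R(\delta_0+\delta_1)$, and let $\star$ be convolution. Then (1)–(3) hold and $\delta_0\wedge\delta_1=0$, but $\pi_{\delta_0}=\pi_{\delta_1}\ne0$.

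## 4. Sharpness and further consequences

Nothing in this section is needed for Theorems A and B.

Let $M(S)\subseteq\mathcal M(S)$ be the Dedekind complete Banach lattice of bounded real Radon measures, with the total variation norm and the convolution

$$
(\mu*\nu)(f)=\iint f(st)\,d\mu(s)\,d\nu(t).
$$

The next result shows that the hypothesis on $S$ in Theorem B cannot be weakened. For closed subsemigroups of locally compact groups, its "if" part is in [4, Section 11].

**Corollary.** *Let $S$ be a locally compact Hausdorff semigroup with jointly continuous multiplication. The left regular representation $\pi:M(S)\to\mathrm L_{\mathrm r}(M(S))$ is a lattice homomorphism if and only if $S$ is right cancellative.*

**Proof.** Suppose that $S$ is right cancellative. We check (1)–(4) for $X=Y=Z=M(S)$.

If $\mu$ and $\nu$ have compact supports, then $\operatorname{supp}\mu\cdot\operatorname{supp}\nu$ is compact, and the double integral vanishes for every $f$ supported outside it. This gives (1). Condition (3) follows from inner regularity, and (4) is clear.

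For (2), let $S=P\cup N$ be a Hahn decomposition for $\mu$, and let $\varepsilon>0$. Choose compact sets $K\subseteq P$ and $L\subseteq N$ with $|\mu|(S\setminus(K\cup L))<\varepsilon$. Then $u=\chi_{K\cup L}\mu$ satisfies $\|\mu-u\|<\varepsilon$, $\operatorname{supp}u^+\subseteq K$ and $\operatorname{supp}u^-\subseteq L$. So Theorem B applies.

Conversely, suppose that $as=bs$ with $a\ne b$. Define a non-zero positive operator by $D\nu=\nu(\{s\})\,\delta_{as}$. Every $\nu\ge0$ satisfies $\nu\ge\nu(\{s\})\,\delta_s$, so $D\le\pi_{\delta_a}$ and $D\le\pi_{\delta_b}$. Thus $\pi_{\delta_a}\wedge\pi_{\delta_b}\ne0$, although $\delta_a\wedge\delta_b=0$. ∎

**Discrete semigroups.** Dales and de Jeu state a separate theorem for discrete cancellative semigroups [4, Theorem 10.4]. There (2) is dropped, and (1) is assumed for all $x\in X^+$. Our proof gives this as well, using only right cancellation. On a discrete space, $x^+$ and $x^-$ always have disjoint supports. So one takes $u=x$, and every singleton is small. Compactness of $K_\pm$ is then not needed.

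**Actions.** The proof does not use associativity, nor that $X$, $Y$ and $Z$ live on the same space. Let $(a,s)\mapsto as$ be a continuous map $S_1\times S_2\to S_3$ of locally compact Hausdorff spaces that is injective in $a$ for each fixed $s$. Then Theorem B holds, with the same proof, for $X\subseteq\mathcal M(S_1)$, $Y\subseteq\mathcal M(S_2)$ and $Z\subseteq\mathcal M(S_3)$. This includes all free continuous actions of locally compact groups on locally compact Hausdorff spaces.
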